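# Exponential Collapse of Elliptic K3 Surfaces Without Gluing.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Mirror symmetry predicts that a Calabi–Yau manifold near a large complex structure limit is fibred by very small tori, almost flat away from the singular fibres. Gross and Wilson [10] confirmed this for K3 surfaces. After a hyperkähler rotation, the problem concerns an elliptic K3 surface $f:X\to\mathbf P^1$ and Ricci-flat metrics $\tilde\omega$ of fixed volume whose fibres have area $\epsilon\to0$.

When all singular fibres are nodal, they glue Ooguri–Vafa metrics [16] into the semi-flat metric $\omega_{SF}$ of [7], obtaining a Kähler form $\omega_\epsilon$. They then write $\tilde\omega=\omega_\epsilon+i\partial\bar\partial u_\epsilon$ with $\int u_\epsilon\omega_\epsilon^2=0$. Their main theorem ([10], Theorem 5.6) is the estimate
$$\|u_\epsilon\|_{C^{k,\alpha}}\le Ce^{-c/\epsilon}$$
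over compact sets of regular values, uniformly in the $B$-field. The proof needs Bessel expansions and diameter and curvature bounds for the Ooguri–Vafa metric. It also needs Sobolev constants and heat kernels of collapsing metrics, Evans–Krylov theory, and a continuity path. We give a proof which uses none of these.

A linear example shows the mechanism. Give the product of a disc and a flat torus the metric $\epsilon^{-1}g_D+\epsilon g_T$, and let $\varphi$ be harmonic. Its fibre average is harmonic on the disc, so we may subtract it. The Poincaré inequality on the torus then shows that $Q=\int_T\varphi^2$ satisfies $\Delta Q\ge c\epsilon^{-2}Q$. Hence $Q$ is exponentially small inside the disc, relative to its boundary values.

The same argument works for the Monge–Ampère equation. Over a disc, write $\tilde\omega=\omega_{SF}+i\partial\bar\partial\varphi$ and put $\Theta=\tilde\omega+\omega_{SF}$. The two metrics have the same volume form, so $\Theta\wedge i\partial\bar\partial\varphi=0$. Since $\Theta$ is closed, integration over the fibres gives the exact identities
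$$i\partial\bar\partial f_*(\varphi\,\Theta)=0,\qquad i\partial\bar\partial f_*(\varphi^2\Theta)=2f_*(i\partial\varphi\wedge\bar\partial\varphi\wedge\Theta).$$
On a curve, harmonic functions are pluriharmonic. So the fibre average can be subtracted without changing the metric, and the second identity gives the decay. The only global input is an upper bound for $\tilde\omega$ along the fibres.

This proves that $\tilde\omega$ is exponentially close to $\omega_{SF}$, with no gluing and for singular fibres of any type (Theorem 4.4). The theorem of Gross and Wilson follows (Theorem 5.3). From [10] we take the setting and the definition of $\omega_\epsilon$, but none of the estimates. We do not recover their additional comparison of the two metrics near the singular fibres ([10], Lemma 5.3).

Several steps have known sources.

- The global estimate follows Song–Tian [17] and Tosatti [18]. Our Lemma 3.1 is a case of the potential bound of [3, 4], for which Yau's original iteration [20] suffices.
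- Lemma 2.1 is a version of the $\partial\bar\partial$-lemmas of [8, 10, 11], proved here by averaging.
- Stretching the fibres on the universal cover comes from Gross–Tosatti–Zhang [8] and Hein–Tosatti [12]. Turning a small potential into a trace close to $2$ is an idea used in [14, 19].
- The function $f_*(\varphi\Theta)$ is the classical Monge–Ampère energy of the fibres. Differential inequalities for cross-sectional $L^2$ norms go back to Carleman.

The closest earlier result without gluing is due to Datar, Jacob and Zhang ([2], Appendix). They obtain decay faster than any power, up to a form from the base, and leave the exponential rate open. Chen, Viaclovsky and Zhang [1] extend the gluing method to all fibre types. Jian and Shi [14], and the announcement of Fu, Xiao and Yau ([5], §7), start from the glued metric of [10]. What appears to be new here is the use of the two identities above.

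We fix the setting in §1 and identify the semi-flat metric in §2. The global estimate is in §3 and the exponential decay in §4. In §5 we treat the glued metric, and in §6 we deduce Gromov–Hausdorff convergence.

## §1. Elliptic K3 surfaces and their Kähler classes.

Fix an elliptic K3 surface $f:J\to B=\mathbf P^1$ with a section $\sigma_0$ and a holomorphic 2-form $\Omega_J$. Let $M$ be the underlying smooth manifold, $B_0$ the set of regular values, and $X_y$ the fibre over $y$. Let $\rho$ be the Fubini–Study form of area $1$ on $B$. We omit $f^*$ from the notation, so that $E=[\rho]$ is the class of a fibre.

As in [10], §1, the surfaces with Jacobian $J$ are the complex structures on $M$ defined by $\Omega=\Omega_J+\beta$, where $\beta$ is a complex 2-form on $B$. Translation by a smooth section $\sigma$ of the holomorphic cotangent bundle of $B$ adds $d\sigma$ to $\beta$. So we may take $\beta=\lambda\rho$ with $\lambda\in\mathbf C$, and over a disc we may remove $\beta$ altogether. The volume form
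$$\mu=\tfrac12\Omega\wedge\bar\Omega$$
does not depend on $\lambda$. We scale so that $\int\mu=1$.

A real class $\kappa$ with $\kappa\cdot E=1$ has type $(1,1)$ exactly when $\lambda=-\kappa\cdot[\Omega_J]$. Call the resulting surface $X(\kappa)$. **Fix a compact set $\mathcal K$ of such classes, each Kähler on $X(\kappa)$.** For $\kappa\in\mathcal K$ and small $\epsilon$, consider on $X=X(\kappa)$ the Kähler class
$$\epsilon\kappa+aE,\qquad a=\frac{1-\epsilon^2\kappa^2}{2\epsilon}\in\Big[\frac1{4\epsilon},\frac1{2\epsilon}\Big].\tag{1.1}$$
It has square $1$ and gives the fibres area $\epsilon$. By Yau's theorem [20], it contains a unique Kähler form $\tilde\omega$ with $\tilde\omega^2=\mu$.

**Remark 1.1.** This includes the setting of [10]. There all fibres are irreducible, and the Kähler class is $\epsilon(\sigma_0+\mathbf B)$ modulo $E$, with $\mathbf B$ in a compact subset of $(E^\perp/E)\otimes\mathbf R$. Take $\kappa\equiv\sigma_0+\mathbf B$ with $\kappa^2=4$.

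A class in the positive cone of a K3 surface is Kähler if it is positive on every smooth rational curve $\Gamma$ ([13], Chapter 8, §5). Here $d=\Gamma\cdot E\ge1$, and $\Gamma-d\kappa$ is orthogonal to $E$. The Hodge index theorem gives $(\Gamma-d\kappa)^2\le0$, that is, $\kappa\cdot\Gamma\ge2d-1/d>0$. So these classes $\kappa$ form a set $\mathcal K$ as above.

**Lemma 1.2.** *The classes $\kappa\in\mathcal K$ contain Kähler forms $\eta$ whose Riemannian metrics are uniformly equivalent to one fixed metric on $M$.*

*Proof.* By compactness it is enough to work near one class $\kappa_0$. A Kähler form on one member of a smooth family of compact complex manifolds extends smoothly to Kähler forms on the nearby members ([15], Theorem 15). So a Kähler form in $\kappa_0$ extends to forms $\eta'$ on $X(\kappa)$. Add to $\eta'$ the harmonic representative of $\kappa-[\eta']$. It has type $(1,1)$ and tends to zero as $\kappa\to\kappa_0$. •

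From now on $\epsilon$ is sufficiently small, and $C,c$ denote positive constants independent of $\epsilon$ and $\kappa$. We write $\Delta_\omega=\operatorname{tr}_\omega i\partial\bar\partial$.

We shall use the Chern–Lu inequality [21]. Let $g$ be a holomorphic map from a Ricci-flat Kähler manifold $(Y,\omega)$ to a Kähler manifold $(Y',\omega')$ with bisectional curvature at most $K\ge0$. Then, wherever $T=\operatorname{tr}_\omega g^*\omega'$ is positive,
$$\Delta_\omega\log T\ge-KT.\tag{1.2}$$

## §2. The semi-flat metric.

Cover $B_0$ by discs $D$, relatively compact in $B_0$, over which
$$f^{-1}(D)=(\mathbf C\times D)/(\mathbf Z+\mathbf Z\tau(y)),\qquad\Omega=dx\wedge dy.$$
Here $\tau$ is holomorphic near $\overline D$ and $\operatorname{Im}\tau>0$. The coordinate $y$ and the period $\tau$ depend only on $J$. The coordinate $x$ depends on the choice of a holomorphic zero section over $D$.

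Write $x=s+t\tau(y)$ with $s,t$ real, and put
$$\theta=ds\wedge dt=\frac{i}{2\operatorname{Im}\tau}(dx-t\,d\tau)\wedge\overline{(dx-t\,d\tau)},\qquad\omega_B=\frac i2\operatorname{Im}\tau\,dy\wedge d\bar y.$$
Then $\theta$ is a closed semipositive $(1,1)$-form with $\theta^2=0$ and $2\theta\wedge\omega_B=\mu$. The *semi-flat metric* is
$$\omega_{SF}=\epsilon\theta+\epsilon^{-1}\omega_B,$$
and it satisfies $\omega_{SF}^2=\mu$.

**Lemma 2.1.** *Let $\eta$ be a Kähler form on $f^{-1}(D)$ with fibres of area $1$. The zero section can be chosen so that $\eta-\theta$ is $i\partial\bar\partial$-exact. The resulting $\theta$ is the only real $(1,1)$-form which has square zero, is flat on the fibres, and differs from $\eta$ by an $i\partial\bar\partial$-exact form.*

*Proof.* The torus $G=\mathbf R^2/\mathbf Z^2$ acts holomorphically by translating $s$ and $t$. Let $\bar\eta$ be the $G$-average of $\eta$. By Cartan's formula, the 1-forms $\iota_{\partial_s}\bar\eta$ and $\iota_{\partial_t}\bar\eta$ are closed. Their common kernel is the orthogonal complement of the fibres. This complement is therefore a flat connection on the principal $G$-bundle $f^{-1}(D)\to D$, and its horizontal spaces are complex lines.

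A horizontal section is thus holomorphic, and we take one as zero section. The horizontal leaves are now the level sets of $(s,t)$. So $\bar\eta=\theta+\beta$ for a 2-form $\beta$ on the disc, and $\beta$ is $i\partial\bar\partial$-exact.

Solving a Laplace equation on each fibre, choose a function $g$ of $G$-average zero such that $\zeta=\eta-\bar\eta-i\partial\bar\partial g$ vanishes on the fibres. Then
$$\zeta=i(p\,dx\wedge d\bar y+\bar p\,dy\wedge d\bar x+q\,dy\wedge d\bar y)$$
is closed and has $G$-average zero. The coefficient $p$ is a well-defined function on $f^{-1}(D)$, also of average zero. Closedness gives $\partial_{\bar x}p=0$, so $p=0$. Closedness then makes $q$ constant on the fibres, so $q=0$. This proves existence.

Suppose $\theta+i\partial\bar\partial h$ has the same properties as $\theta$. Then $h$ is harmonic on each fibre, hence is a function of $y$. Squaring gives $\theta\wedge i\partial\bar\partial h=0$, so $i\partial\bar\partial h=0$. •

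Apply this to the form $\eta$ of Lemma 1.2. By uniqueness, the local forms $\theta$ patch over $B_0$ and depend only on $\kappa$. So $\omega_{SF}$ is defined over $B_0$. Over each $D$, every Kähler form in the class (1.1) is $\omega_{SF}+i\partial\bar\partial\varphi$ for some function $\varphi$.

We compute $C^k$ norms in the coordinates $x,y$ given by the lemma, on the region $0\le s,t\le1$. A family of functions or forms is **negligible** over an open set $U\subseteq B_0$ if, for each $k$ and each compact subset of $U$, its $C^k$ norm over that subset is at most $Ce^{-c/\epsilon}$.

## §3. The size of the fibres.

This section contains the global input. Put $\omega_0=\epsilon\eta+a\rho$, and write
$$\tilde\omega=\omega_0+\epsilon^{-1}i\partial\bar\partial\psi,\qquad\int\psi\,\mu=0.$$

**Lemma 3.1.** *We have $|\psi|\le C$ on $X$.*

*Proof.* We have
$$\epsilon^{-1}(\tilde\omega+\omega_0)\wedge i\partial\bar\partial\psi=\mu-\omega_0^2.$$
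The right side is bounded, since $\omega_0^2=\epsilon^2\eta^2+2a\epsilon\,\eta\wedge\rho$. On the left, $\epsilon^{-1}(\tilde\omega+\omega_0)\ge\eta$. Multiply by $-\psi|\psi|^{p-2}$, with $p\ge2$, and integrate by parts. This gives
$$\big\|d|\psi|^{p/2}\big\|_2^2\le Cp\int|\psi|^{p-1}\mu,$$
where, by Lemma 1.2, the norms may be taken in a fixed metric on $M$.

For $p=2$, the Poincaré inequality gives $\|\psi\|_2\le C$. Put $N_p=\max(1,\|\psi\|_p)$. The Sobolev embedding $W^{1,2}\subset L^4$ gives $N_{2p}\le(Cp)^{1/p}N_p$. Now iterate over $p=2,4,8,\dots$. •

**Lemma 3.2.** *For each disc $D$ there is a constant $\Lambda$ such that $\tilde\omega|_{X_y}\le\Lambda\epsilon\,\theta|_{X_y}$ for all $y\in D$.*

*Proof.* Let $T=\operatorname{tr}_{\tilde\omega}\rho$, and let $K$ bound the curvature of $\rho$. By (1.1),
$$\Delta_{\tilde\omega}\psi=\epsilon(2-\operatorname{tr}_{\tilde\omega}\omega_0)\le2\epsilon-T/4.$$
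Take $A=4K+4$ and apply (1.2) to $f$. Where $T>0$, we get
$$\Delta_{\tilde\omega}(\log T-A\psi)\ge T-2A\epsilon.$$
So $T\le2A\epsilon$ at a maximum of $\log T-A\psi$. Lemma 3.1 then gives $T\le C\epsilon$ everywhere, that is, $\tilde\omega\wedge\rho\le C\epsilon\mu$. Over $D$ we have $\omega_B\le C\rho$, so $\tilde\omega\wedge\omega_B\le C\epsilon\,\theta\wedge\omega_B$. This is the assertion. •

## §4. Exponential decay.

The next three lemmas are local over a disc $D$. They concern any Kähler form $\omega$ on $f^{-1}(D)$ with
$$\omega=\omega_{SF}+i\partial\bar\partial\varphi,\qquad\omega^2=\mu,\qquad\omega|_{X_y}\le\Lambda\epsilon\,\theta|_{X_y}.\tag{4.1}$$
The constants depend only on $\tau$, $\Lambda$, the compact subset of $D$, and the number of derivatives.

Put $\Theta=\omega+\omega_{SF}$. This form is closed, and $\Theta\wedge i\partial\bar\partial\varphi=\omega^2-\omega_{SF}^2=0$. Integration over the fibres commutes with $\partial$ and $\bar\partial$, so $m=f_*(\varphi\Theta)$ is harmonic on $D$. Replacing $\varphi$ by $\varphi-m/(2\epsilon)$ does not change $\omega$. We may therefore assume that
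$$\int_{X_y}\varphi\,\Theta=0\quad\text{for all }y\in D.\tag{4.2}$$
Any two potentials differ by a function of $y$, so this condition determines $\varphi$.

**Lemma 4.1.** (The $C^0$ estimate.) *Over compact subsets of $D$, we have $|\varphi|\le Ce^{-c/\epsilon}$.*

*Proof.* By (4.1), the Laplacian of $\varphi$ along each flat fibre is bounded. The Green function of a flat torus has integrable gradient, so $|\partial_x\varphi|\le C$. By (4.2), $\varphi$ vanishes somewhere on each fibre. Hence $|\varphi|\le C$.

Let $Q=f_*(\varphi^2\Theta)$, so that $0\le Q\le C$. Since $\Theta\ge\epsilon^{-1}\omega_B$,
$$i\partial\bar\partial Q=2f_*(i\partial\varphi\wedge\bar\partial\varphi\wedge\Theta)\ge\frac2\epsilon\Big(\int_{X_y}i\partial\varphi\wedge\bar\partial\varphi\Big)\omega_B.$$
Let $\varphi_0(y)=\int_{X_y}\varphi\,\theta$. By (4.2), (4.1) and the Poincaré inequality on the flat fibre, in that order,
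$$Q\le\int_{X_y}(\varphi-\varphi_0)^2\Theta\le(1+\Lambda)\epsilon\int_{X_y}(\varphi-\varphi_0)^2\theta\le C\epsilon\int_{X_y}i\partial\varphi\wedge\bar\partial\varphi.$$
Writing $y=y_1+iy_2$, we conclude that for some constant $\gamma>0$,
$$(\partial_{y_1}^2+\partial_{y_2}^2)Q\ge\gamma^2\epsilon^{-2}Q.\tag{4.3}$$

Centre $y$ at a point whose closed $r$-disc lies in $D$. The function $\cosh(\gamma y_1/\epsilon)+\cosh(\gamma y_2/\epsilon)$ satisfies (4.3) with equality. It equals $2$ at the centre and is at least $\frac12e^{\gamma r/2\epsilon}$ on $|y|=r$. The maximum principle gives $Q(0)\le Ce^{-\gamma r/2\epsilon}$.

Finally, let $N=\max_{X_0}|\varphi|$. The gradient bound gives $|\varphi|\ge N/2$ on a disc of radius $cN$ in this fibre. As $\Theta\ge\epsilon\theta$, we get $c\epsilon N^4\le Q(0)$. •

For the derivatives we rescale. Put
$$\omega_1=\epsilon\omega_{SF},\qquad v=\epsilon\varphi,\qquad\omega'=\epsilon\omega=\omega_1+i\partial\bar\partial v.$$
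On the universal cover, use the coordinates $y$ and $z=\epsilon x=s'+t'\tau$. Then $\omega_1=ds'\wedge dt'+\omega_B$. This metric is independent of $\epsilon$ and invariant under translation of $s'$ and $t'$. So its bisectional curvature over $D$ is bounded by a constant $K$.

**Lemma 4.2.** (The $C^2$ estimate.) *Over compact subsets of $D$, we have $|\omega'-\omega_1|_{\omega_1}\le Ce^{-c/\epsilon}$.*

*Proof.* The two forms have the same square, so the eigenvalues of one with respect to the other are $\nu$ and $\nu^{-1}$. Put $T=\operatorname{tr}_{\omega'}\omega_1=\nu+\nu^{-1}$. Then $\Delta_{\omega'}v=2-T$. By (1.2) for the identity map, $\Delta_{\omega'}\log T\ge-KT$.

Centre $y$ as before, and let $\chi=1-|y|^2/r^2$. Condition (4.1) says that $\operatorname{tr}_{\omega'}\omega_B\le\Lambda$, so $\Delta_{\omega'}\log\chi^2\ge-C\chi^{-2}$. Let $\delta=Ce^{-c/\epsilon}$ bound $|v|$ over $|y|\le r$, and put $A=\delta^{-1/2}$.

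The fibres are compact, so $\log(\chi^2T)-Av$ attains a maximum over $|y|<r$. At that point
$$0\ge(A-K)T-2A-C\chi^{-2},\qquad\text{so}\qquad\chi^2T\le\frac{2A+C}{A-K}.$$
On the central fibre, therefore,
$$T\le e^{2A\delta}\,\frac{2A+C}{A-K}\le2+C\delta^{1/2}.$$
Since $T-2=(\nu-1)^2/\nu$, we obtain $|\nu-1|\le C\delta^{1/4}$. •

**Lemma 4.3.** (Higher derivatives.) *The function $\varphi$ is negligible over $D$.*

*Proof.* Work on a ball of fixed radius in the coordinates $(z,y)$, centred at a point $(0,y_0)$. The equation $\omega'^2=\omega_1^2$ reads
$$\Delta_{\omega_1}v=-(i\partial\bar\partial v)^2/\omega_1^2.$$
Let $|v|^*_{2,\alpha}$ be the interior Hölder norm, weighted by powers of the distance to the boundary. The linear Schauder estimate ([6], Theorem 6.2) and the product rule for Hölder seminorms give
$$|v|^*_{2,\alpha}\le C\sup|v|+C\sup|i\partial\bar\partial v|\cdot|v|^*_{2,\alpha}.$$
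By Lemma 4.2 the last term can be absorbed. By Lemma 4.1, $v$ is then $O(e^{-c/\epsilon})$ in $C^{2,\alpha}$ on a smaller ball.

Differentiating the equation in a real coordinate direction gives
$$\omega'\wedge i\partial\bar\partial(\partial_jv)=-(\partial_j\omega_1)\wedge i\partial\bar\partial v.$$
Suppose $v$ is $O(e^{-c/\epsilon})$ in $C^{k,\alpha}$, with $k\ge2$. This linear equation for $\partial_jv$ is uniformly elliptic. Its coefficients are bounded in $C^{k-2,\alpha}$, and its right side is $O(e^{-c/\epsilon})$ in that norm. Schauder's estimate makes $v$ of order $e^{-c/\epsilon}$ in $C^{k+1,\alpha}$ on a smaller ball.

For small $\epsilon$, each of these balls contains the region $0\le s,t\le1$ over a fixed neighbourhood of $y_0$. Returning to $x$ and $\varphi$ costs at most a factor $\epsilon^{-1}$. •

By Lemmas 2.1 and 3.2, $\tilde\omega$ satisfies (4.1) over every disc $D$. The potentials normalised by (4.2) agree on overlaps. We have proved:

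**Theorem 4.4.** *Let $J$ have singular fibres of any type. Over $B_0$ we have $\tilde\omega=\omega_{SF}+i\partial\bar\partial\varphi$, where $\varphi$ is negligible, uniformly for $\kappa\in\mathcal K$.*

## §5. Almost Ricci-flat metrics.

We now compare $\tilde\omega$ with an approximate solution. Near the singular fibres, only the volume form of the approximation matters.

**Lemma 5.1.** *Let $\omega_\epsilon$ be Kähler forms in the classes (1.1), and put $F_\epsilon=\log(\mu/\omega_\epsilon^2)$. Assume that*

*(a) $|F_\epsilon|\le Ce^{-c/\epsilon}$ on $X$;*

*(b) $\omega_\epsilon-\omega_{SF}$ is negligible over $B_0$.*

*Write $\tilde\omega=\omega_\epsilon+i\partial\bar\partial u$ with $\int u\,\omega_\epsilon^2=0$. Then $u$ is negligible over $B_0$.*

*Proof.* Let $w=u-\int u\,\mu$ and $\delta=\sup|e^{-F_\epsilon}-1|$. Integration by parts gives
$$\int|dw|^2_{\tilde\omega}\,\mu\le C\int i\partial w\wedge\bar\partial w\wedge(\tilde\omega+\omega_\epsilon)=C\int w\,(\omega_\epsilon^2-\mu)\le C\delta\|w\|_1.$$
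Pointwise, $|dw|_\eta^2\le|dw|^2_{\tilde\omega}\operatorname{tr}_\eta\tilde\omega$. Moreover,
$$\int(\operatorname{tr}_\eta\tilde\omega)\,\mu\le C\,[\tilde\omega]\cdot\kappa\le C/\epsilon.$$
The $L^1$ Poincaré inequality of a fixed metric on $M$, followed by Cauchy–Schwarz, now gives
$$\|w\|_1^2\le C\Big(\int|dw|_\eta\,\mu\Big)^2\le C\epsilon^{-1}\delta\|w\|_1.$$
The constant $u-w$ equals $-\int w\,\omega_\epsilon^2$. Hence $\|u\|_1\le C\delta/\epsilon$, which is exponentially small.

By Theorem 4.4 and (b), $i\partial\bar\partial u$ is negligible. So is the Euclidean Laplacian $\Delta u$ in the coordinates $x,y$. The interior estimate $\|u\|_{C^k}\le C(\|u\|_{L^1}+\|\Delta u\|_{C^k})$ on nested domains finishes the proof. •

**Construction 5.2. The glued metric.** Assume that all singular fibres have type $I_1$. We recall the definition of the metric of [10], and verify (a) and (b) by §4.

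First take $X=J$, with $\omega_{SF}$ defined by the section $\sigma_0$. Near a critical value $y=0$, the periods are $1$ and $\tau=\frac1{2\pi i}\log y+(\text{holomorphic})$. The Ooguri–Vafa metric $\omega_{OV}$ [16] is defined over a disc $|y|<r$ by applying the Gibbons–Hawking ansatz to
$$V(y,\xi)=\frac1{4\pi}\sum_{n\in\mathbf Z}\Big(\frac1{\sqrt{(\xi+n\epsilon)^2+|y|^2}}-c_n\Big)+h(y),\qquad\xi\in\mathbf R/\epsilon\mathbf Z.$$
The constants $c_n$ make the series converge. The harmonic function $h$ makes the mean of $V$ in $\xi$ equal to $\epsilon^{-1}\operatorname{Im}\tau$. By the form of the ansatz, $\omega_{OV}^2=\mu$, the fibres have area $\epsilon$, and $\omega_{OV}$ restricts to $\frac i2V^{-1}dx\wedge d\bar x$ on them.

One translates this metric by a holomorphic section so that $\omega_{OV}=\omega_{SF}+i\partial\bar\partial\varphi$ over the punctured disc. To see that this is possible, note that $V$ is even in $\xi$. The reflection in $\xi$ therefore lifts to a holomorphic isometry, which becomes $x\mapsto-x$ when one of its fixed sections is moved to $\sigma_0$. By uniqueness, the form $\theta$ which Lemma 2.1 attaches to $\omega_{OV}/\epsilon$ is invariant under this involution. Its kernel is then tangent to $\sigma_0$, so it is the form defined by $\sigma_0$. The local potentials, normalised by (4.2), patch to give $\varphi$.

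The only estimate we need for $V$ is
$$\int_0^\epsilon|\partial_\xi V|\,d\xi\le\frac1{4\pi}\int_{\mathbf R}\big|\partial_\xi(\xi^2+|y|^2)^{-1/2}\big|\,d\xi=\frac1{2\pi|y|}.$$
Over a compact subset of the punctured disc, it gives $V\ge\operatorname{Im}\tau/(2\epsilon)$ for small $\epsilon$. So (4.1) holds with $\Lambda=2$, and $\varphi$ is negligible by Lemma 4.3. (In [10], $\varphi$ is instead normalised to vanish on $\sigma_0$ over the boundary of an annulus. By the maximum principle, this changes it by a harmonic function which is negligible on that annulus.)

The glued metric is
$$\omega_\epsilon=\omega_{SF}+i\partial\bar\partial\Big(\sum_j\chi_j\varphi_j\Big)+b\beta.$$
The sum runs over the critical values, and $\chi_j$ is a fixed cut-off function equal to $1$ near the $j$th one. The fixed form $\beta$ on $B$ has integral $1$ and is supported in the annuli where the $\chi_j$ vary. The constant $b$ is determined by $\int\omega_\epsilon^2=1$.

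Without the last term, the square of this form equals $\mu$ outside the annuli and differs from $\mu$ negligibly on them. So $b$ is exponentially small. It follows that $\omega_\epsilon$ is positive and satisfies (a) and (b).

For a general $B$-field, one pulls back $\Omega_J$ and $\omega_\epsilon$ by translations $x\mapsto x+\sigma_i(y)$ over the members of a fixed finite cover of $B$. The $\sigma_i$ are smooth sections. Their differences are constant real combinations of the periods, and the overlaps lie where $\omega_\epsilon=\omega_{SF}$. The pull-backs of $\Omega_J$, $\omega_\epsilon$ and $\theta$ therefore patch, and by uniqueness the last is the form $\theta$ of §2.

Thus, locally over the base, the triple $(\Omega,\omega_\epsilon,\omega_{SF})$ is isomorphic to the one just considered. So (a) and (b) hold with the same constants. For $\mathbf B$ in a fundamental domain, the $\sigma_i$ are chosen bounded in every $C^k$. Our norms, which use the coordinates $(x+\sigma_i,y)$, are then uniformly equivalent to those of [10].

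**Theorem 5.3.** ([10], Theorem 5.6.) *Suppose $J$ has 24 singular fibres of type $I_1$. Let $U$ be a simply connected open set with $\overline U\subset B_0$, and let $k\ge2$ and $0<\alpha<1$. There are positive constants $C,c,\epsilon_0$ with the following property. For every $\mathbf B$ in a fundamental domain and every $\epsilon<\epsilon_0$, let $\omega_\epsilon$ be the glued metric, and let $u_\epsilon$ solve*
$$(\omega_\epsilon+i\partial\bar\partial u_\epsilon)^2=e^{F_\epsilon}\omega_\epsilon^2,\qquad\int_Xu_\epsilon\,\omega_\epsilon^2=0.$$
*Then $\|u_\epsilon\|_{C^{k,\alpha}(f^{-1}(U))}\le Ce^{-c/\epsilon}$.*

*Proof.* Remark 1.1 supplies the compact set $\mathcal K$, and Construction 5.2 verifies the hypotheses of Lemma 5.1. Apply that lemma with $k+1$ derivatives over a compact neighbourhood of $\overline U$. •

## §6. Gromov–Hausdorff convergence.

The convergence theorem of [10] also follows from Theorem 4.4. We use volume comparison in place of a model near the singular fibres, in the spirit of [8, 9].

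**Theorem 6.1.** *Suppose all singular fibres have type $I_1$. As $\epsilon\to0$, the spaces $(X,\epsilon\tilde\omega)$ converge in the Gromov–Hausdorff sense to $B$ with the length metric of $\omega_B$, uniformly for $\kappa\in\mathcal K$.*

*Proof.* Let $B_r$ be the complement of the discs $|y|<r$ about the critical values, and put $Y_r=f^{-1}(B_r)$. Since $\operatorname{Im}\tau=O(\log|y|^{-1})$, the diameters and circumferences of these discs are at most some $\ell(r)$ tending to zero with $r$.

Fix $r$. On $Y_r$, Theorem 4.4 gives $\epsilon\tilde\omega=(1+o(1))(\epsilon^2\theta+\omega_B)$. For the metric $\epsilon^2\theta+\omega_B$, the map $f$ is a Riemannian submersion with fibres of diameter $O(\epsilon)$.

Consider a path in $X$ with endpoints in $Y_r$, or in $B$ with endpoints in $B_r$. For each disc in turn, replace the part between its first and last visits by a path over the boundary circle. This adds at most $24\ell(r)+o(1)$ to the length. Hence $f$ distorts distances between points of $Y_r$ by at most $C\ell(r)+o(1)$. In particular, for small $\epsilon$ the diameter of $Y_r$ is at most a constant $L$ independent of $r$.

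Suppose a point of $X$ lies at distance $d>0$ from $Y_r$. The open ball of radius $d$ about it misses $Y_r$, and the closed ball of radius $d+L$ contains $Y_r$. The Bishop–Gromov inequality gives
$$\Big(\frac d{d+L}\Big)^4\le\frac{\mu(X\setminus Y_r)}{\mu(Y_r)}.$$
The right side is independent of $\epsilon$ and tends to zero with $r$. Let $\epsilon\to0$ and then $r\to0$. •
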